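# Meromorphic invariant solutions of energy-dependent Schrödinger hierarchies

Claude

*Autonomous unpublished manuscript*

**Abstract**

> The Galilei-invariant solutions of the hierarchy attached to a Schrödinger potential of degree $n$ in the spectral parameter are studied for every $n$ and every number $N\ge3$ of times. All solutions of the reduced equations that have no branch points are determined. They are polynomial pull-backs, in the spectral parameter, of solutions with $n\le2$ or of polynomial travelling waves. Every singularity reached along a path of finite length is shown to be algebraic. In particular, the reduced equations have the Painlevé property exactly when $n\le 2$, which settles a problem of Svinin.

## I. INTRODUCTION

Symmetry reduction of integrable evolution equations is a principal source of ordinary differential equations with the Painlevé property.$^{1}$ Svinin$^{2}$ applied it to the hierarchy$^{3,4}$

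$$
{\bf u}_{t_k}={\bf K}_k[{\bf u}]=\Lambda^{k-1}{\bf u}_x,\qquad {\bf u}=(u_1,\dots,u_n)^T,
$$

associated with the equation $\psi_{xx}+(\lambda^n+\sum_i u_i\lambda^{i-1})\psi=0$. (Our $\lambda$ is his $-\lambda$.) He constructed a Galilei-like group acting on the first $N$ times and showed that its invariant solutions obey the constraint

$$
\sum_{k=1}^{N-1}\Big(\frac n2+k\Big)T_{k+1}{\bf K}_k[{\bf u}]+\big(u_2,2u_3,\dots,(n-1)u_n,n\big)^T=0, \tag{1}
$$

with $T_{N-1}=0$ and $T_N\ne0$. We regard (1) as a system in the spatial variable, with the $T_k$ fixed. For $N=3$ and $n=1,2$ it gives the first and second Painlevé equations. The Painlevé property for $N=3$ and general $n$ was left open.

The cases $n\le2$ lead to the first and second Painlevé hierarchies, for which meromorphy is known.$^{5-7}$ For $n\ge3$ the available information is local. Energy-dependent potentials are tied to zero sets of tau functions,$^{8}$ and weak Painlevé expansions occur in their hierarchies.$^{9}$ Shimomura$^{10}$ and Dubrovin and Kapaev$^{11}$ found Puiseux series solutions of an isomonodromic equation that corresponds to $n=N=3$; see also Ref. 12. Such series do not exclude worse singularities, and they do not tell which solutions are branched. The proofs of the algebraic character of singularities known to me concern second-order systems.$^{13-15}$

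In this article we prove the following for all $n\ge1$ and $N\ge3$.

1. Along paths of finite length, solutions of (1) have only poles and algebraic branch points (Theorem 1).
2. A solution has no branch point if and only if it arises, by a polynomial substitution in $\lambda$, from a solution with $n\le2$ or from a polynomial travelling wave (Theorem 2, the main result).
3. For $n\ge3$, every solution with nonconstant $u_n$ is branched. Unbranched solutions exist, for suitable $T_k$, precisely when $n$ divides $2(N-1)$ or $N-1$ divides $n$ (Corollaries 1 and 2).

Several tools are borrowed. The isomonodromic flows and Schlesinger transformations are those of Jimbo, Miwa and Ueno.$^{16}$ The compactness argument adapts Langton's elementary modifications.$^{17}$ Rescaling is standard for Painlevé transcendents,$^{18}$ and pull-backs are a familiar source of special isomonodromic solutions.$^{19}$ That the scalar form of the linear problem stays finite at a pole was observed in examples in Ref. 12.

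Section II rewrites (1) as a string equation. Section III deals with analytic continuation, and Sec. IV with the classification.

## II. THE STRING EQUATION

A prime denotes $\partial=\partial/\partial x$, and a subscript $\lambda$ denotes $\partial/\partial\lambda$. For a series in decreasing powers of $\lambda$, we write $\deg$ for the highest exponent, $[\,\cdot\,]_+$ for the polynomial part and $[\,\cdot\,]_-$ for the rest. Put

$$
m=n/2,\qquad J=-\tfrac12\partial^3+2q\partial+q'.
$$

*Definition 1:* A *solution of type $(n,g)$* is a pair of polynomials $q,P$ in $\lambda$, of degrees $n\ge1$ and $g\ge0$, with nonzero constant leading coefficients and the other coefficients holomorphic near a point $x_0$, such that

$$
q_\lambda=JP. \tag{2}
$$

Equation (2) is the compatibility condition of $\psi''=q\psi$ and $\psi_\lambda=P\psi'-\frac12P'\psi$ (cf. Ref. 7). After rescaling $x$ and $\lambda$ we may take both polynomials monic:

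$$
q=\lambda^n+\sum_{j=1}^n q_j\lambda^{n-j},\qquad P=\lambda^g+\sum_{j=1}^g P_j\lambda^{g-j}.
$$

The coefficients of (2) then determine successively $q_1',\dots,q_n'$ and $P_1''',\dots,P_g'''$. Thus (2) is an autonomous polynomial system with arbitrary Cauchy data $q,P,P',P''$. For $g\ge1$ its first equation is $q_1'=-2P_1'$. We give weight $j$ to $q_j$ and $P_j$, and weight $m$ to $\partial$.

### A. Relation to the constraint

The equation

$$
q=w^2-\frac{w''}{2w}+\frac{3w'^2}{4w^2} \tag{3}
$$

has a formal solution $w=\sum_{j\ge0}w_j\lambda^{m-j}$, unique up to sign. We take $w_0=1$ when $q$ is monic. Each $w_j$ is a differential polynomial of weight $j$ in the coefficients of $q$.

**Lemma 1:** *The equation $JV=0$ is equivalent to $(Vw)'=0$, and (2) is equivalent to*

$$
(Pw)'=w_\lambda. \tag{4}
$$

*For a solution of (2),*

$$
qP^2-\tfrac12PP''+\tfrac14P'^2=(Pw)^2+O(\lambda^{g-1}). \tag{5}
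$$

*Proof:* By the transformation law of the Schwarzian derivative, the linearization of (3) sends $\delta w=(Vw)'$ to $\delta q=JV$. It also sends $w_\lambda$ to $q_\lambda$. It is injective, because its leading term is $2w\,\delta w$. This gives both equivalences.

Put $\theta=Pw$. By (3), the left side of (5) equals

$$
\theta^2-\frac{\theta\theta''}{2w^2}+\frac{\theta\theta'w'}{2w^3}+\frac{\theta'^2}{4w^2}.
$$

By (4), $\theta'$ and $\theta''$ are $O(\lambda^{m-1})$, and (5) follows. $\Box$

**Proposition 1:** *Put $q=-\lambda^n-\sum u_i\lambda^{i-1}$ and $g=N-2$. Then ${\bf u}$ satisfies (1) for some constants $T_2,\dots,T_N$ with $T_N\ne0$ if and only if $q$ belongs to a solution $(q,P)$ of type $(n,g)$. Up to nonzero numerical factors, these constants are the coefficients of $\lambda^m,\dots,\lambda^{m+g}$ in $Pw$. A translation of $\lambda$ makes $T_{N-1}=0$.*

*Proof:* Identify a vector ${\bf K}$ with the polynomial $\sum K_i\lambda^{i-1}$. The recursion operator of Ref. 2 becomes

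$$
\Lambda{\bf K}=-\lambda{\bf K}-\tfrac12J\partial^{-1}K_n,
$$

and ${\bf u}_x=J(-1)$. Hence ${\bf K}_k=Jb_k$, where $b_k$ is a homogeneous polynomial of degree $k-1$ in $\lambda$ with leading coefficient $(-1)^k$. The last vector in (1) becomes $-q_\lambda$. So (1) is (2) with $P=\sum(m+k)T_{k+1}b_k$.

Since $\deg Jb_k<n$, the linearization of (3) gives $(b_kw)'=O(\lambda^{m-1})$ for arbitrary ${\bf u}$. By homogeneity,

$$
b_kw=(-1)^kw_0\lambda^{m+k-1}+O(\lambda^{m-1}).
$$

This identifies the constants. Conversely, for any solution of (2) the indicated coefficients of $Pw$ are constant by (4). Subtracting the corresponding combination of the $b_k$ from $P$ leaves a polynomial $V$ with $Vw=O(\lambda^{m-1})$, so $V=0$. Finally, a translation of $\lambda$ can remove the subleading term of $Pw$. $\Box$

### B. Pull-backs and orders of poles

*Definition 2:* Let $(\hat q,\hat P)$ be a solution of type $(\hat n,\hat g)$ with spectral parameter $\mu$, and let $\varphi(\lambda)$ be a polynomial of degree $d\ge1$ with constant coefficients. The *pull-back* under $\varphi$ is

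$$
q=\hat q(x,\varphi(\lambda)),\qquad P=\varphi_\lambda\,\hat P(x,\varphi(\lambda)).
$$

By the chain rule it is a solution, of type given by

$$
n=d\hat n,\qquad g+1=d(\hat g+1). \tag{6}
$$

The solutions with $\hat g=0$ are the travelling waves $\hat q=f(x+\hat P\mu)$, where $f$ is a polynomial.

**Lemma 2:** *Let $(q,P)$ be a solution. If $q=\hat q(x,\varphi(\lambda))$ with $\hat q$ polynomial in its second argument, then $(q,P)$ is the pull-back of a solution $(\hat q,\hat P)$.*

*Proof:* We first show that $JV=0$ has no nonzero solution polynomial in $\lambda$. Take one of least degree. By Lemma 1, $V=c(\lambda)/w$, where $\deg c>0$. By (4),

$$
V_\lambda-PV'+P'V=c_\lambda/w .
$$

This is a nonzero polynomial solution of smaller degree, a contradiction.

Now write $P=\sum_{i<d}\lambda^iP^{(i)}(x,\varphi)$ and $\varphi_\lambda=\sum_{i<d}c_i\lambda^i$. Equation (2) splits into $\hat JP^{(i)}=c_i\hat q_\mu$. Put $\hat P=P^{(d-1)}/c_{d-1}$. The top coefficient of $\hat J\hat P=\hat q_\mu$ shows that $\hat P$ has a constant leading coefficient. Finally, $J$ annihilates $P-\varphi_\lambda\hat P(x,\varphi)$, so this difference is zero. $\Box$

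**Lemma 3:** *At a pole of a monic solution, $q_j$, $P_j$ and $w_j$ have poles of order at most $j/m$.*

*Proof:* Put the pole at $x=0$. Let $\nu$ be the largest ratio of pole order to weight among the $q_j$ and $P_j$, and suppose that $n\nu>2$. The polynomials $\tau^{n\nu}q(\tau x,\tau^{-\nu}\lambda)$ and $\tau^{g\nu}P(\tau x,\tau^{-\nu}\lambda)$ satisfy

$$
\tau^{(g+1)\nu+1}q_\lambda=-\tfrac12\tau^{n\nu-2}P'''+2qP'+q'P .
$$

As $\tau\to0$ they tend to monic polynomials $q^0,P^0$ whose $j$th coefficients are constant multiples of $x^{-j\nu}$, not all zero. In the limit, $(q^0(P^0)^2)'=0$. Hence $q^0(P^0)^2=\lambda^{n+2g}$, so $q^0=\lambda^n$ and $P^0=\lambda^g$, a contradiction. The bound for $w_j$ follows from its weight. $\Box$

## III. ANALYTIC CONTINUATION

In this section the solution is monic, $g\ge1$, and $n=2m$ is even. This is no restriction. If $n$ is odd, we pass to the pull-back under $\lambda^2$, which has the same singularities and the same value of $n/(g+1)$. Put $D=g+m$.

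The substitution $x\to x_0+\rho^{-m}x$, $\lambda\to\rho\lambda$, $q\to\rho^nq$, $P\to\rho^gP$ turns (2) into

$$
\epsilon q_\lambda=JP,\qquad \epsilon=\rho^{-D-1}. \tag{7}
$$

We control solutions through the polynomial

$$
S=P\big(qP^2-\tfrac12PP''+\tfrac14P'^2\big)-\tfrac{\epsilon}{2}\big(PP'_\lambda-P'P_\lambda\big). \tag{8}
$$

It is monic of degree $2D+g$, and the substitution multiplies it by $\rho^{-2D-g}$.

Let $\|\cdot\|$ be the maximum modulus on $|\lambda|=1$. For Laurent polynomials with exponents in a fixed finite range, compactness gives a constant $K\ge1$ such that

$$
\|f_1\|\,\|f_2\|\le K\|f_1f_2\|. \tag{9}
$$

### A. Isomonodromic flows

Let $\sigma={\rm diag}(1,-1)$, and let $\mathcal M$ be the space of traceless polynomial $2\times2$ matrices $\lambda^D\sigma+O(\lambda^{D-1})$. Write gauge transformations as

$$
G*B=(\epsilon G_\lambda+GB)G^{-1}.
$$

Let $h$ be the monic polynomial with $\deg(q-h^2)<m$. The linear problem for the vector $(\psi,\psi'-h\psi)^T$ has the matrices

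$$
M=\begin{pmatrix}h&1\\ q-h^2-h'&-h\end{pmatrix},\qquad
A=\begin{pmatrix}hP-\frac12P'&P\\ (q-h^2)P+hP'-\frac12P''-\epsilon h_\lambda&\frac12P'-hP\end{pmatrix}.
$$

Here $A\in\mathcal M$, and (7) gives $A'=[M,A]+\epsilon M_\lambda$.

For $B\in\mathcal M$, the usual recursion produces a formal series $Y=I+O(\lambda^{-1})$ with unit diagonal and a diagonal series $\Delta=\lambda^D\sigma+\cdots$ such that $B=Y*\Delta$. Their coefficients are polynomials in $\epsilon$ and the coefficients of $B$. Put $\Pi=Y\sigma Y^{-1}$, so that $\epsilon\Pi_\lambda=[B,\Pi]$.

We shall use the following observation. If $\Omega*\Delta=\tilde\Delta$ for two such diagonal series, then $\Omega$ is diagonal. Indeed, its off-diagonal entries satisfy $\epsilon f_\lambda=(\pm2\lambda^D+\cdots)f$, which forces $f=0$.

**Lemma 4:** *(a) Let $B(\tau)\in\mathcal M$ satisfy $\dot B=[M,B]+\epsilon M_\lambda$ with $M$ polynomial and traceless. Then $M=[\xi\Pi]_+$ for a scalar polynomial $\xi$, and*

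$$
\dot Y=MY-Y\Xi,\qquad \Xi=\xi\sigma+O(\lambda^{-1})\ \text{diagonal}. \tag{10}
$$

*(b) The equations $\partial_jB=[M_j,B]+\epsilon (M_j)_\lambda$, with $M_j=[\lambda^j\Pi]_+$ and $1\le j\le m$, define commuting polynomial vector fields on $\mathcal M$.*

*Proof:* (a) Define $\Xi=Y^{-1}(MY-\dot Y)$. Then $\dot\Delta=[\Xi,\Delta]+\epsilon\Xi_\lambda$, and the off-diagonal entries of $\Xi$ vanish as above. The remaining claims follow from $M=Y\Xi Y^{-1}+O(\lambda^{-1})$ and ${\rm tr}\,M=0$.

(b) With $M_j^-=[\lambda^j\Pi]_-$, the right side equals

$$
\epsilon j\lambda^{j-1}\Pi-[M_j^-,B]-\epsilon(M_j^-)_\lambda=O(\lambda^{D-1}).
$$

So the fields are tangent to $\mathcal M$. By (10), $\partial_j\Pi=[M_j,\Pi]$. Therefore

$$
\partial_iM_j-\partial_jM_i=\big[\,[M_i,\lambda^j\Pi]-[M_j,\lambda^i\Pi]\,\big]_+=[M_i,M_j],
$$

and the fields commute. $\Box$

We denote the joint local flow by $B^t$, where $t=(t_1,\dots,t_m)$. These $t_j$ are auxiliary times, distinct from those of the hierarchy.

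For a polynomial row $p$ define

$$
\nabla p=\epsilon p_\lambda+pB,\qquad W(p)=\det\binom{p}{\nabla p},\qquad S(p)=\det\binom{\nabla^2p}{\nabla p},\qquad (p^+,p^-)=pY.
$$

Since $(\nabla p)Y=\epsilon(pY)_\lambda+pY\Delta$,

$$
W(p)=-2\lambda^Dp^+p^-\big(1+O(\lambda^{-1})\big). \tag{11}
$$

Since $B^2=-(\det B)I$, for bounded $B$ and $\epsilon$ and rows of bounded degree,

$$
\|S(p)+(\det B)\,W(p)\|=O(\epsilon\|p\|^2). \tag{12}
$$

For $B=A$ and $e=(1,0)$, a direct calculation gives $W(e)=P$ and $S(e)=S$. If $B=G*A$ with $G\in GL_2({\bf C}[\lambda])$, then $p=eG^{-1}$ satisfies

$$
W(p)=P/\det G,\qquad S(p)=S/\det G. \tag{13}
$$

### B. Compactness

A sequence of Laurent polynomials is called *bounded* if its exponents lie in a fixed finite range and its coefficients are bounded. A sequence of formal series *converges* if the degrees are bounded above and every coefficient converges.

**Lemma 5:** *Let $A_k$ be the matrices of solutions of (7) at given points, with $\epsilon_k\to0$ and $\|S_k-\lambda^{2D}P_k\|/\|P_k\|\to0$. Along a subsequence there are $G_k\in GL_2({\bf C}[\lambda])$ such that:*

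- *the matrices $B_k=G_k*A_k$ lie in $\mathcal M$ and converge to some $B_\infty$;*
- *the rows $p_k=eG_k^{-1}$ converge to some $p_\infty$;*
- *$W(p_\infty)\ne0$, where $W$ is computed with $B_\infty$ and $\epsilon=0$.*

*Proof:* We often omit $k$, and we pass to subsequences freely.

*Step 1: bounded frames.* Let $\Gamma$ be a polynomial matrix whose determinant is nonzero and of degree at most $g$. At a zero of $\det\Gamma$, a constant unitary factor on the left makes the first row vanish, and that row can then be divided by a linear polynomial. By induction, $\Gamma=\tilde\Gamma G$, where $G$ is unimodular and $\tilde\Gamma$ is a product of at most $g$ factors $U\,{\rm diag}(\ell,1)$, with $U$ unitary, $\ell$ linear and $\|\ell\|=1$. Such products are bounded. By (9), $\|\det\tilde\Gamma\|$ is bounded away from zero.

Apply this over ${\bf C}[\lambda]$ to the matrix $\Gamma$ with rows $e$ and $\nabla e=(A_{11},P)$. This gives $\Gamma=\Gamma^0G^0$. We have

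$$
\Gamma*A=C=\begin{pmatrix}0&1\\ S/P&\epsilon P_\lambda/P\end{pmatrix}.
$$

So the polynomial matrix $A^0=G^0*A$ equals $(\Gamma^0)^{-1}(C\Gamma^0-\epsilon\Gamma^0_\lambda)$. Its product with $P\det\Gamma^0/\|P\|$ is bounded, so $A^0$ is bounded by (9). By the hypothesis on $S$, its limit $A^0_\infty$ has eigenvalues $\pm\lambda^D$.

Next put $H={\rm diag}(1,\lambda^{-m})$. The matrix ${\rm diag}(1,\lambda^{-D})\Gamma H^{-1}$ is polynomial in $1/\lambda$, with determinant $\lambda^{-g}P$. Factor it as $\Gamma^1G^1$ over ${\bf C}[1/\lambda]$, and set

$$
\Phi=G^0(G^1H)^{-1}=(\Gamma^0)^{-1}{\rm diag}(1,\lambda^D)\Gamma^1 .
$$

The first expression shows that $\Phi^{\pm1}$ are Laurent polynomials and that $\det\Phi={\rm const}\cdot\lambda^m$. The second, with (9), shows that $\Phi^{\pm1}$ are bounded. Hence $A^1=\Phi^{-1}*A^0=G^1*(H*A)$ is bounded.

The matrix $\lambda^{-D}(H*A)$ is polynomial in $1/\lambda$, and its constant term is triangular with eigenvalues $\pm1$. Thus $\lambda^{-D}A^1$ is also polynomial in $1/\lambda$, and its constant term has eigenvalues $\pm1$. Formal diagonalization gives $A^1=Y^1*\Delta$, where $Y^1\in GL_2({\bf C}[[1/\lambda]])$ and $(Y^1)^{\pm1}$ converge. With $X=\Phi Y^1$ we obtain

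$$
A^0_k=X_k*\Delta_k,\qquad X_k^{\pm1}\to X_\infty^{\pm1},\qquad \deg\det X_k=\deg\det X_\infty=m,\qquad \Delta_\infty=\lambda^D\sigma .
$$

*Step 2: factorization of the limit.* Take a polynomial left eigenvector of $A^0_\infty$ for the eigenvalue $\lambda^D$, with coprime entries. Complete it to a matrix $G_\infty\in SL_2({\bf C}[\lambda])$ having it as first row. Then

$$
G_\infty X_\infty=\begin{pmatrix}\alpha&0\\ \beta&\gamma\end{pmatrix}.
$$

After subtracting a polynomial multiple of the first row from the second, we may assume $\deg\beta<\deg\alpha$. Put $\Omega={\rm diag}(\alpha,\gamma)$ and $E_k=G_\infty X_k\Omega^{-1}$. Then $\deg\det E_k=0$ and $E_k^{\pm1}\to E_\infty^{\pm1}=I+O(\lambda^{-1})$.

*Step 3: perturbation.* Let $\nu\ge0$ bound the degrees of the $E_k$. The linear map

$$
F\mapsto\big[[FE_k^{-1}]_+E_k\big]_+=F-\big[[FE_k^{-1}]_-E_k\big]_+
$$

preserves the finite-dimensional space of polynomial matrices of degree at most $\nu$, and it tends to the identity there. For large $k$, let $F_k$ be the preimage of $I$, and put $\tilde G_k=[F_kE_k^{-1}]_+$. Then $\tilde G_k\to I$ and $\tilde G_kE_k=I+O(\lambda^{-1})$. In particular, $\det\tilde G_k$ is a nonzero constant.

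Take $G_k=\tilde G_kG_\infty G^0_k$. The matrices

$$
B_k=(\tilde G_kG_\infty)*A^0_k=(\tilde G_kE_k\Omega)*\Delta_k
$$

are polynomial, traceless and convergent by the first expression. They lie in $\mathcal M$ by the second. Finally, the matrix with rows $p_k$ and $\nabla p_k$ is $\Gamma^0_k(\tilde G_kG_\infty)^{-1}$. It converges to a matrix with nonzero determinant. $\Box$

Fix such a sequence. By (11) and (13), $\deg p_k^++\deg p_k^-=-m$. Both degrees are bounded above, so we may assume that they are constants $d_+,d_-$, with $d_++d_-=-m$.

Call a nonzero polynomial row *admissible* for $(B,\epsilon)$ if $\deg p^\pm\le d_\pm$. Such rows have degree at most $\max d_\pm$, so admissibility is a finite system of linear conditions. The pairs $(B,\epsilon)$ having an admissible row therefore form an algebraic set $Z=Z(d_+,d_-)$. It contains all $(B_k,\epsilon_k)$ and $(B_\infty,0)$. Put

$$
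Z'=Z(d_+-1,d_-)\cup Z(d_+,d_--1).
$$

On $Z\setminus Z'$ the admissible row is unique up to a constant factor, and $\deg W(p)=g$.

The determinant of two admissible rows is a polynomial of degree at most $-m$, so it vanishes. Hence every admissible row at $(B_\infty,0)$ is a rational multiple of $p_\infty$, and has $W\ne0$ by (11). By compactness of the unit sphere, $(B_\infty,0)$ has a bounded neighbourhood $\mathcal U$ in which all admissible rows satisfy

$$
\|W(p)\|\ge c_0\|p\|^2,\qquad c_0>0. \tag{14}
$$

**Lemma 6:** *Let $t(\tau)$ be a nonconstant holomorphic arc such that $(B^{t(\tau)},\epsilon)\in Z\cap\mathcal U$. Then $t_m(\tau)$ is nonconstant, and the arc is not contained in $Z'$.*

*Proof:* Suppose that the arc lies in $Z(e_+,e_-)$ with $e_\pm\le d_\pm$. On a smaller disc, choose a nonzero holomorphic row $p(\tau)$ with $\deg p^\pm\le e_\pm$. By (11) and (14), $p^+p^-\ne0$. Put $\xi=\sum\dot t_j\lambda^j$, and shrink the disc so that the degrees of $p^\pm$ and $\xi$ are constant. Then $1\le\deg\xi\le m$.

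The row $\tilde p=\dot p+p[\xi\Pi]_+$ is polynomial. By (10), $\tilde p^\pm=\pm\xi p^\pm(1+O(\lambda^{-1}))$. So

$$
\det\binom p{\tilde p}=-2\xi p^+p^-\big(1+O(\lambda^{-1})\big)
$$

is a nonzero polynomial. It follows that

$$
0\le\deg\xi+e_++e_-\le m+d_++d_-=0 .
$$

Hence $\deg\xi=m$ and $e_\pm=d_\pm$. $\Box$

Now let the $k$th solution be continued along a path starting at its given point $x_0$. By Lemma 4(a), its matrix $M$ equals $[\xi\Pi_A]_+$, where $\xi=\sum_{j=0}^m\xi_j(x)\lambda^j$ and $\xi_m=1$. Put

$$
t_j(x)=\int_{x_0}^x\xi_j\,dx,\qquad 1\le j\le m,
$$

so that $t_m=x-x_0$.

**Lemma 7:** *As long as $B(x)=B_k^{t(x)}$ is defined along the path, $B(x)=G(x)*A(x)$ for some $G(x)\in GL_2({\bf C}[\lambda])$, and the row $eG(x)^{-1}$ is admissible.*

*Proof:* Both $A$ and $B$ satisfy (10), with matrices $M_A,\Xi_A$ and $M_B,\Xi_B$, and $\Xi_B-\Xi_A=O(1)$. The series $\Omega(x_0)=Y_B^{-1}G_kY_A$ is diagonal by the observation before Lemma 4. Solve $\Omega'=(\Xi_B-\Xi_A)\Omega$. The degrees of the entries of $\Omega$ stay constant.

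The series $G=Y_B\Omega Y_A^{-1}$ satisfies

$$
G'=M_BG-GM_A,\qquad G(x_0)=G_k.
$$

So all its $x$-derivatives at $x_0$ are polynomial in $\lambda$, and therefore $G(x)$ is polynomial. Its determinant is constant. The expression $\epsilon G_\lambda+GA-BG$ satisfies the same linear equation as $G$ and vanishes at $x_0$, so it vanishes identically.

Finally, $eG^{-1}Y_B=eY_A\Omega^{-1}$. The entries of $eY_A$ have degrees $0$ and $-m$ by (11). Thus the degrees $d_\pm$ are preserved. $\Box$

### C. Local and global continuation

A solution is *algebroid* in a disc if its coefficients are branches of meromorphic functions on a finite branched covering of that disc.

**Proposition 2:** *There are positive constants $\eta,\delta,C$, depending only on $m$ and $g$, with the following property. Let a solution of (7), with $0<\epsilon\le\eta$, satisfy*

$$
\|S-\lambda^{2D}P\|\le\eta\|P\|\quad\text{at }x_0. \tag{15}
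$$

*(a) The solution is algebroid in $|x-x_0|<\delta$. If $m=1$, it is meromorphic there.*

*(b) There is a polynomial $R(\lambda)$ of degree at most $2D$ such that $\|S-RP\|\le C\epsilon\|P\|$ along every path of analytic continuation in that disc.*

*(c) If the solution is meromorphic in ${\bf C}$, then $\|P\|+\|q\|\le C$ on some annulus $s<|x-x_0|<s+1/C$ with $0<s<1$.*

*Proof:* Otherwise there is a sequence of counterexamples with $\eta=\delta=1/k$ and $C=k$. Take $x_0=0$ and apply Lemma 5. It suffices to prove (a)–(c) along a subsequence, with fixed $\delta$ and $C$.

Work in a closed polydisc of times so small that $(B_k^t,\epsilon_k)\in\mathcal U$ for all large $k$, including $k=\infty$. Let $Z_k$ be the set of $t$ with $(B_k^t,\epsilon_k)\in Z$, and write $t=(\tilde t,t_m)$.

By Lemma 6, the analytic set $Z_\infty\cap\{t_m=0\}$ contains no arc, so it is discrete. Choose small $r>0$, and then $\delta\in(0,1)$, such that $Z_\infty$ misses the set $\{|\tilde t|=r,\ |t_m|\le\delta\}$. Then $Z_k$ misses this set for large $k$. Consequently $t_m$ maps

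$$
\mathcal C_k=Z_k\cap\{|\tilde t|<r,\ |t_m|<\delta\}
$$

properly into the disc $|x|<\delta$. Its fibres are compact analytic subsets of a ball, hence finite. By Lemma 7, $t(x)$ stays in $\mathcal C_k$ along every path of continuation in the disc, since it cannot reach $|\tilde t|=r$.

(a) The germ $t(x)$ lies in a one-dimensional component of $\mathcal C_k$. The normalization $\Sigma$ of this component is a finite branched covering of the disc. For $m=1$ it is the disc itself. By Lemma 6, the admissible row is unique up to a factor at generic points of $\Sigma$. By Cramer's rule it can be chosen meromorphic on $\Sigma$. By (13), $P$ and $S$ are obtained by dividing $W(p)$ and $S(p)$ by the coefficient of $\lambda^g$ in $W(p)$. They are therefore meromorphic on $\Sigma$, and by (8) so is $q$.

(b) Relations (12)–(14) give $\|S+(\det B(x))P\|=O(\epsilon\|P\|)$. Also

$$
\partial_j\det B=-\epsilon\,{\rm tr}\big(B(M_j)_\lambda\big)=O(\epsilon).
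$$

So we may take $R=-\det B_k$.

(c) We may assume that all the solutions in the sequence are meromorphic. The functions $\xi_j$ are then meromorphic, and their integrals along paths in the disc are bounded. So $t(x)$ is holomorphic and bounded in the disc. By Montel's theorem, a subsequence converges to an arc in $Z_\infty$ with $t_m=x$. By Lemma 6, this arc meets $Z'$ in a discrete set.

Choose a closed annulus centred at $0$ that avoids this set. On it, for large $k$, the coefficient of $\lambda^g$ in $W(p)$ has modulus at least a fixed positive multiple of $\|p\|^2$. Thus $P$ is uniformly bounded there, and by (b) so is $S$. Cauchy's estimates and (8) bound $q$ on a smaller annulus. $\Box$

**Theorem 1:** *For every solution of type $(n,g)$ there is $c>0$ with the following property. If the solution is continued analytically to a point $x_1$ along a path of length at most $L$, then the resulting germ is algebroid in the disc*

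$$
|x-x_1|<c\,(1+L)^{-n/(2g+2)} .
$$

*For $n\le2$ it is meromorphic in this disc. In particular, every singularity reached along a path of finite length is a pole or an algebraic branch point.*

*Proof:* The case $g=0$ is trivial, so we use the conventions of this section. Rescale with

$$
\rho=C_0(1+L)^{1/(g+1)}, \tag{16}
$$

where $C_0$ will be chosen large, independently of $L$. At the initial point, $P\to\lambda^g$ and $S\to\lambda^{2D+g}$ as $\rho\to\infty$. So the initial value $\eta_0$ of $\|S-\lambda^{2D}P\|/\|P\|$ tends to zero.

Divide the rescaled path into $l\le2L\rho^m/\delta+1$ arcs of length at most $\delta/2$, with endpoints $y_0,\dots,y_l$. Suppose that (15) holds at $y_0,\dots,y_i$, where $i<l$. Let $R_0,\dots,R_i$ be the corresponding polynomials from Proposition 2(b). Both $R_{j-1}$ and $R_j$ satisfy the estimate in (b) at $y_j$. Hence, by (9),

$$
\|R_0-\lambda^{2D}\|\le K(\eta_0+C\epsilon),\qquad \|R_j-R_{j-1}\|\le2KC\epsilon .
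$$

At $y_{i+1}$ we obtain

$$
\frac{\|S-\lambda^{2D}P\|}{\|P\|}\le K\eta_0+2KC\epsilon l\le K\eta_0+2KC\Big(\frac{2L}{\delta\rho^{g+1}}+\epsilon\Big).
$$

For large $C_0$ the right side is less than $\eta$. By induction, (15) holds at the end of the path. Proposition 2(a) applies there, in a disc of radius $\delta\rho^{-m}$ in the original variable.

The radius is the same at all points of the path. So the discs cover the endpoint of any path of finite length along which the solution continues up to that endpoint. This gives the last assertion. $\Box$

Theorem 1 yields a dichotomy. Take the largest disc about $x_0$ in which a solution is meromorphic, and suppose that its radius is finite. Its regular points can be reached by paths of bounded length, so the solution has a Puiseux expansion at every boundary point. By maximality, one of these expansions is branched. Thus *a solution either is meromorphic in ${\bf C}$ or has an algebraic branch point.* For $n\le2$ the first alternative always holds, which recovers the known result.

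## IV. MEROMORPHIC SOLUTIONS

**Lemma 8:** *Let a monic solution with even $n$ and $g\ge1$ be meromorphic in ${\bf C}$. Let $f$ be a differential polynomial of weight $j$ in its coefficients. If $f$ has finitely many poles, then it is rational and $f=O(|x|^{j/(g+1)})$ at infinity.*

*Proof:* A regular point $x$ of large modulus can be reached by a path of length at most $2|x|$. By the proof of Theorem 1, (15) holds at $x$ after the rescaling (16) with $L=2|x|$. Proposition 2(c) and Cauchy's estimates give $|f|\le{\rm const}\cdot\rho^j$ on a circle about $x$ of radius $O(\rho^{-m})$. For large $|x|$ this circle encloses no pole of $f$. The maximum principle and Liouville's theorem finish the proof. $\Box$

**Theorem 2:** *A solution of type $(n,g)$ is meromorphic in ${\bf C}$ if and only if it is the pull-back of a solution of type $(\hat n,\hat g)$ with $\hat n\le2$ or $\hat g=0$. Every other solution has an algebraic branch point.*

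*Proof:* Sufficiency and the last assertion follow from Sec. III. Conversely, let the solution be meromorphic and monic, with $g\ge1$. We show that one of the following holds:

- (α) $P'=0$;
- (β) $q=\chi(\lambda)+u(x)$;
- (γ) $q=(\varphi(\lambda)+v(x))^2+u(x)$.

This is enough. In case (α), equation (2) reads $q_\lambda=Pq'$. So $q=f(x+\varphi(\lambda))$ with $\varphi_\lambda=P$, and $f$ is a polynomial because $q$ is polynomial in $\lambda$. In cases (β) and (γ), Lemma 2 applies with $\hat n=1$ and $\hat n=2$.

Assume first that $n=2m$ is even.

*Step 1: reduction of the potential.* If $P$ has no poles, Lemma 8 shows that each $P_j$ is constant, because $j<g+1$. This is (α).

Suppose therefore that $P$ has a pole. Lemma 3 gives $g\ge m$. By (4), $P$ is regular wherever $q$ is, so $q$ has a pole too.

By (4), every $w_j$ with $j\ne m$ is the derivative of a meromorphic function, and so has no residues. For $j<2m$ its poles have order less than two, by Lemma 3. Hence $w_j$ is entire for $j<2m$, $j\ne m$. By Lemma 8 and $g\ge m$, it is constant for $j<m$ and at most linear in $x$ for $m<j<2m$.

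Write $[w]_+=\varphi(\lambda)+v(x)$, with $\varphi(0)=0$ and $v=w_m$. Equation (3) gives $q=[w^2]_+$, that is,

$$
q=(\varphi+v)^2+u(x)+s(x,\lambda),\qquad s=s_0(\lambda)+xs_1(\lambda). \tag{17}
$$

Here $\deg s_i\le m-1$ and $s_i(0)=0$. The function $v$ has weight $m$ and at most simple poles. The function $u$ has weight $2m$ and differs from $2w_{2m}$ by a polynomial in $x$. So its poles are double and have no residue.

*Step 2: conditions at a pole.* Put $y=u+s$ and solve (3) in powers of $1/\varphi$:

$$
w=\varphi+v+\sum_{k\ge1}\omega_k\varphi^{-k},
$$

$$
\omega_1=\frac y2,\qquad \omega_2=\frac{v''}4-\frac{vy}2,\qquad
\omega_3=\frac{v^2y}2-\frac{y^2}8+\frac{y''}8-\frac{vv''}2-\frac{3v'^2}8 .
$$

The differential polynomial $\omega_k$ has weight $k+1$ when $v$ and $\partial$ are given weight $1$ and $y$ is given weight $2$. Since $\deg s<m$, the terms $\omega_k\varphi^{-k}$ have negative degrees in $\lambda$ that tend to $-\infty$. So the expansion is a well-defined series in $1/\lambda$, and it equals $w$ by uniqueness.

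Let $r_k(\lambda)$ be the residue of $\omega_k$ at a point $x_*$. It is a polynomial in $\lambda$. Since $[w]_-$ has no residues,

$$
\sum_{k\ge1}r_k\varphi^{-k}=0. \tag{18}
$$

We have $r_1=0$. A monomial of $\omega_k$ that contributes to $r_k$ must contain $v$, $u$ or one of their derivatives. It therefore has at most $\lfloor k/2\rfloor$ factors coming from $s$. It follows that all terms of (18) with $k\ge3$ are $O(\lambda^{-2m-1})$. Hence $r_2=O(\lambda^{-1})$, and so $r_2=0$. But

$$
r_2={\rm const}-\tfrac12\,({\rm res}\,v)\,s(x_*,\lambda).
$$

Since $s(x_*,0)=0$, we conclude that

$$
s(x_*,\lambda)\equiv0\quad\text{at every pole }x_*\text{ of }v. \tag{19}
$$

Now let $v$ be regular at $x_*$, and let $u=a(x-x_*)^{-2}+O(1)$ with $a\ne0$. A contributing monomial must contain $u$ or a derivative of $u$. So it has at most $\lfloor(k-1)/2\rfloor$ factors coming from $s$. The terms of (18) with $k\ge4$ are then $O(\lambda^{-3m-1})$, and therefore $r_3=0$. Since $r_3={\rm const}-\frac14as_1(\lambda)$,

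$$
s_1\equiv0\quad\text{if }u\text{ has a pole at which }v\text{ is regular}. \tag{20}
$$

*Step 3: conclusion.* If $v$ has at least two poles, then (19) gives $s\equiv0$. This is (γ).

If $v$ has no pole, it is constant by Lemma 8. Then $u$ must have a pole, and (20) gives (β).

It remains to treat the case where $v$ has exactly one pole $x_*$. By (19), $s=(x-x_*)s_1$. If $u$ has another pole, then (20) gives (γ). Otherwise $x_*$ is the only pole of $q$ and $P$. By Lemma 8, the functions $v,u,P_j$ are rational, with $v=O(1)$, $P=O(1)$ and $u=O(x)$ at infinity. Hence $JP=O(1)$. On the other hand, (17) gives $q_\lambda=x\,(s_1)_\lambda+O(1)$. So $s_1\equiv0$, and (γ) holds again.

Finally, let $n$ be odd, and apply the argument to the pull-back under $\lambda^2$. Its series $w$ is odd in $\lambda$, so $v=0$. The pull-back therefore satisfies (α) or (β), and then so does the original solution. $\Box$

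**Corollary 1:** *Let $n\ge3$ and $N\ge3$. Every solution of (1) with nonconstant $u_n$ has an algebraic branch point. For all values of the parameters $T_k$, system (1) has the Painlevé property if and only if $n\le2$.*

*Proof:* Let $n\ge3$ and $g\ge1$. By Theorem 2, a meromorphic solution is a pull-back with $d\ge2$. Then $\deg q'\le n-d\le n-2$, so $u_n$ is constant.

It remains to find, for given $T_k$, a solution with nonconstant $u_n$. In the monic normalization, choose the Cauchy data $q,P',P''$ freely, subject to $P_1'\ne0$. Then $q_1'\ne0$. For $j\le g$, the coefficient of $\lambda^{n+2g-j}$ on the left of (5) is $2P_j$ plus an expression in $P_1,\dots,P_{j-1}$ and the data already chosen. So $P_1,\dots,P_g$ can be chosen successively to give the constants of Proposition 1 any prescribed values. The branch points are movable because the system is autonomous. The case $n\le2$ was settled in Sec. III. $\Box$

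**Corollary 2:** *System (1) has a meromorphic solution for some values of the $T_k$ if and only if $n$ divides $2(N-1)$ or $N-1$ divides $n$. For all other pairs $(n,N)$, every solution is branched.*

*Proof:* Solutions of every type exist. By Proposition 1, Theorem 2 and (6), a meromorphic solution exists exactly when $n$ and $g+1=N-1$ have a common divisor $d$ with $n/d\le2$ or $d=N-1$. This is the stated condition. $\Box$

*Example.* Take $N=3$, $T_3=1$ and $n\ge3$. This is the system singled out at the end of Ref. 2. Put $Q=-q$. A meromorphic solution has constant $u_n$, so (1) becomes

$$
Q_\lambda=\Big(\frac n2+2\Big)\Big(\lambda-\frac{u_n}2\Big)Q'.
$$

Thus $Q$ is a polynomial in $\lambda^2-u_n\lambda+4x/(n+4)$, and $n$ is even. Comparing the coefficients of $\lambda^{n-1}$ gives $u_n=0$.

So for odd $n$ every solution is branched. For even $n$ the unbranched solutions are exactly

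$$
\lambda^n+\sum_{i=1}^nu_i(x)\lambda^{i-1}=F\Big(\lambda^2+\frac{4x}{n+4}\Big),
$$

where $F$ is an arbitrary monic polynomial of degree $n/2$.

The Lax pair found by Dubrovin and Kapaev$^{11}$ for the pole loci $a(t)$ of the equation ${\rm P}_{\rm I}^2$ has type $(3,1)$, with $P=-(\lambda+3a')/10$. They asked which data give a locus without branch points. By Corollary 2, every solution of their fourth-order equation has a branch point.

Continuation along paths of infinite length, and the joint dependence of the invariant solutions on $x$ and the $T_k$, are not treated here.

---

$^{1}$ M.J. Ablowitz, A. Ramani, H. Segur, J. Math. Phys. **21**, 715 (1980).

$^{2}$ A.K. Svinin, *Lie point symmetries of integrable evolution equations and invariant solutions*, arXiv preprint (September 1999).

$^{3}$ L. Martínez Alonso, J. Math. Phys. **21**, 2342 (1980).

$^{4}$ M. Antonowicz, A.P. Fordy, Physica D **28**, 345 (1987).

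$^{5}$ T. Miwa, Publ. RIMS **17**, 703 (1981).

$^{6}$ A.V. Domrin, M.A. Shumkin, B.I. Suleimanov, arXiv:2110.09858.

$^{7}$ Z.V. Makridin, M.V. Pavlov, arXiv:2501.17327 (for the Lax form of the cases $n=1,2$).

$^{8}$ M. Mañas, L. Martínez Alonso, E. Medina, J. Phys. A **30**, 4815 (1997).

$^{9}$ A.N.W. Hone, V. Novikov, C. Verhoeven, arXiv:nlin/0606040.

$^{10}$ S. Shimomura, Nonlinearity **14**, 193 (2001).

$^{11}$ B. Dubrovin, A. Kapaev, arXiv:1301.7211.

$^{12}$ K. Iwaki, S. Kato, S. Sakurai, arXiv:2503.22198.

$^{13}$ S. Shimomura, Ann. Mat. Pura Appl. **186**, 267 (2007).

$^{14}$ G. Filipuk, R.G. Halburd, arXiv:0804.2859.

$^{15}$ T. Kecker, arXiv:1312.4030.

$^{16}$ M. Jimbo, T. Miwa, K. Ueno, Physica D **2**, 306 (1981); M. Jimbo, T. Miwa, Physica D **2**, 407 (1981).

$^{17}$ S.G. Langton, Ann. of Math. **101**, 88 (1975).

$^{18}$ N. Steinmetz, arXiv:1601.04031.

$^{19}$ C.F. Doran, J. Differential Geom. **59**, 33 (2001).
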